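\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frw}{\mathfrak{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rM}{\operatorname{M}}
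\newcommand{\rT}{{}^{\mathrm{t}}}

\begin{document}

\title[Algebraic formal Fourier-Jacobi series]{Algebraic formal Fourier-Jacobi series are modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F46; Secondary 11F50, 11F55, 32U05}

\begin{abstract}
We prove that a formal Fourier-Jacobi series which is algebraic over the graded ring of modular forms is a modular form, without assuming any symmetry. This holds along a rational boundary component of a bounded symmetric domain precisely when the component has positive dimension. We also show that formal Fourier-Jacobi series never continue beyond their domain of convergence, and that a single symmetry can replace the algebraic equation.
\end{abstract}

\maketitle

\section{Removing the symmetry condition}

Our notation for Siegel modular forms is that of \cite{BR1}. Bruinier and Raum prove in \cite[Theorem~1.2]{BR2} that a symmetric formal Fourier-Jacobi series of cogenus~$1$ converges if it satisfies a polynomial equation over the graded ring $\rM^{(g)}_\bullet$. Their estimates depend on the symmetry of the Fourier coefficients under $\GL_g(\Z)$. Here we show that this hypothesis can be deleted. Except in cogenus $g-1$, not even the transformation law of the coefficients has to be assumed.

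\begin{theorem}
\label{thm:siegel}
Let $1\le l<g$ and $k,k_0\in\Z$. Consider a formal series
\[
f=\sum_m\phi_m(\tau_1,z)\,e(\tr m\tau_2),
\]
where $m$ runs through the positive semi-definite matrices in $\frac1N\Sym_l(\Z)$ for some $N$, and the $\phi_m$ are holomorphic functions on $\H_{g-l}\times\C^{(g-l)\times l}$. If $l=g-1$, assume that they are holomorphic Jacobi forms of weight $k$ for one subgroup of finite index in the Jacobi group. Suppose that $Q(f)=0$ for a non-zero polynomial $Q=\sum_{i=0}^d a_iX^i$ with $a_i\in\rM^{(g)}_{k_0+(d-i)k}$. Then $f$ converges locally uniformly on $\H_g$ to a Siegel modular form of weight $k$ for a congruence subgroup of index at most $d$ in $\Sp_{2g}(\Z)$.
\end{theorem}

Conversely, every Siegel modular form for a congruence subgroup satisfies these hypotheses. If $f$ is symmetric, its stabilizer is the full modular group, and we recover \cite[Theorem~1.2]{BR2}. (Scalar valued forms of half-integral weight for the full metaplectic group vanish.)

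For symmetric series the algebraic equation is known to be automatic \cite{BR1}. The resulting convergence theorem has been extended to paramodular groups by Aoki, Ibukiyama, and Poor \cite{AIP}, to arithmetic subgroups of $\Sp_{2g}$ in \cite{BR3,Fa}, to unitary groups by Xia and Raum \cite{Xi,Ra}, and to tube domains over $\Q$ by Pollack \cite{Po}. All these results assume a symmetry or a compatibility between boundary components. Our argument needs neither, and it works for every bounded symmetric domain. We restrict ourselves to scalar weights.

Let $G$ be a simply connected, almost $\Q$-simple group whose symmetric space $D$ is Hermitian of dimension at least $2$, and let $\Gamma\subset G(\Q)$ be an arithmetic subgroup. Fix a $G(\C)$-equivariant line bundle $\calL$ on the compact dual $\check D$, a positive power of which is a positive power of the canonical bundle. A \emph{modular form} of weight $k$ is a $\Gamma$-invariant holomorphic section of $\calL^k$ over $D$. By the Koecher principle no condition at the boundary is needed.

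Let $F$ be a proper rational boundary component of $D$. We recall some facts from \cite[Chapter~III]{AMRT} and \cite{BB}. Denote by $W$ the real points of the unipotent radical of the stabilizer of $F$, by $U$ the center of $W$, and by $C\subset U$ the associated open symmetric cone. Put $D(F)=U_\C\cdot D\subset\check D$, and write the action of $U_\C$ additively. The identity component of the centralizer of $U$ in $G(\R)$ is $J=L\ltimes W$. Here $L$ is the identity component of the real points of a reductive $\Q$-group, and it acts transitively on $F$ with compact stabilizers. There is an $L$-equivariant holomorphic map $s\colon F\to D(F)$ such that
\[
W\times U\times F\longrightarrow D(F),\qquad (w,y,t)\longmapsto w\cdot s(t)+iy
\]
is a diffeomorphism. We use $(w,y,t)$ as coordinates and put $\Phi(w,y,t)=y$. Then $D=\Phi^{-1}(C)$, the $J$-orbits are the fibers of $\Phi$, and $\gamma\in L$ maps $(w,y,t)$ to $(\gamma w\gamma^{-1},y,\gamma t)$. We identify sections of $\calL^k$ with functions by a frame on $D(F)$ that is invariant under $W$ and $U_\C$. The factors of automorphy of $J$ then depend only on $t$. In the setting of Theorem~\ref{thm:siegel} we have $F=\H_{g-l}$, $U=\Sym_l(\R)$, and
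\[
\Phi(\tau)=\Im\tau_2-\rT(\Im z)(\Im\tau_1)^{-1}\Im z .
\]

A holomorphic function $f_m$ on $D(F)$ has \emph{index} $m\in U^\vee$ if $f_m(z+x)=e(m(x))f_m(z)$ for all $x\in U_\C$. A \emph{formal series} along $F$ is a formal sum $f=\sum_m f_m$ of such functions, where $m$ runs through the elements of a rational lattice in $U^\vee$ that are non-negative on $C$. We fix $\xi\in C$ and put $|m|=m(\xi)$. The number of indices with $|m|\le n$ grows polynomially in $n$. The formal series form an integral domain, which contains the expansions of all modular forms.

A \emph{Jacobi subgroup} is a subgroup $\Gamma_J=\Gamma_L\ltimes\Gamma_W$ of finite index in $\Gamma\cap J$ with $\Gamma_L\subset L$ torsion free and $\Gamma_W\subset W$. Every subgroup of finite index in $\Gamma\cap J$ contains one. Put $Y=\Gamma_L\backslash F$, and let $Y^*$ be its Baily-Borel compactification. The constant terms $E_\nu$ along $F$ of a basis of the modular forms of a suitable weight $\ell$ are holomorphic functions on $F$ without common zero, and the map from $Y$ to projective space that they define extends to $Y^*$. We put $E=(\sum|E_\nu|^2)^{1/2\ell}$. A \emph{Jacobi form} of weight $k$ is a function $f_m$ of some index $m$, non-negative on $C$, which is invariant in weight $k$ under $\Gamma_J$ and for which
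\[
\|f_m\|=\sup_{w\in W,\;t\in F}|f_m(w,0,t)|\,E(t)^{-k}
\]
is finite. If $Y$ is a non-compact curve, finiteness is the usual condition at the cusps. Otherwise it is automatic, by Lemma~\ref{lem:max} below. A \emph{formal Fourier-Jacobi series} of weight $k$ is a formal series whose terms are Jacobi forms of weight $k$ for one Jacobi subgroup. No symmetry is included in this notion.

\begin{theorem}
\label{thm:main}
Assume that $\dim F>0$, and let $f$ be a formal series along $F$. If $Y$ is a non-compact curve, assume that $f$ is a formal Fourier-Jacobi series of weight $k$. Suppose that $Q(f)=0$ for a non-zero polynomial $Q=\sum_{i=0}^da_iX^i$, where $a_i$ is a modular form of weight $k_0+(d-i)k$ for $\Gamma$. Then $f$ converges locally uniformly on $D$ to a modular form of weight $k$ for a subgroup of index at most $d$ in $\Gamma$.
\end{theorem}

This includes groups of $\Q$-rank one with compact $Y$. Theorem~\ref{thm:siegel} is the case $G=\Sp_{2g}$, combined with the congruence subgroup property \cite{BMS}.

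The proof rests on a description of the domain of convergence of an arbitrary formal Fourier-Jacobi series $f$. Let
\[
S=\Big\{y\in U:\ \sup_m\|f_m\|\,e^{-2\pi m(y)}<\infty\Big\},
\]
and let $\Omega$ be the interior of $S$. Both sets are convex, possibly empty, and $S+C\subset\Omega$.

\begin{theorem}
\label{thm:boundary}
Assume that $\dim F>0$, and let $f$ be a formal Fourier-Jacobi series along $F$.
\begin{enumerate}
\item The series converges absolutely and locally uniformly on $\Phi^{-1}(\Omega)$.
\item Any open set on which the $f_m$ are uniformly bounded is contained in $\Phi^{-1}(\Omega)$.
\item The sum of $f$ does not extend holomorphically to a neighborhood of any boundary point of $\Phi^{-1}(\Omega)$ in $D(F)$.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{sec:domain}. Since an algebraic function has no natural boundary, it leads quickly to the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
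The group $\Gamma\cap J$ acts termwise in weight $k$ on formal series. By the condition on the weights of the $a_i$, it permutes the at most $d$ roots of $Q$. Hence $f$ is fixed by a Jacobi subgroup, and in view of Lemma~\ref{lem:max} it is a formal Fourier-Jacobi series.

Let $P$ be a non-zero polynomial of least degree with $P(f)=0$ whose coefficients lie in the ring of functions generated by the modular forms. Then $P'(f)\ne0$, and $P$ is irreducible over the fraction field of this ring. So the product $\Delta$ of its discriminant and its leading coefficient is a non-zero holomorphic function on $D$. By Proposition~\ref{prop:local} the set $\Omega$ is non-empty, and therefore it meets $C$.

Suppose that $C\not\subset\Omega$. Then there is a point $y_0\in C\cap\partial\Omega$. If $\Delta$ vanished on $\Phi^{-1}(y_0)$, then for each $z$ in this fiber it would vanish on $z+U$, and hence on the tube domain $(z+U_\C)\cap D$. These tubes cover $D$. We may thus choose $z_0\in\Phi^{-1}(y_0)$ with $\Delta(z_0)\neq0$. Let $O\subset D$ be a neighborhood of $z_0$ which is a product of small balls in the coordinates $(w,y,t)$. On $O$ the polynomial $P$ splits into linear factors with holomorphic roots. The set $O\cap\Phi^{-1}(\Omega)$ is connected because $\Omega$ is convex, so the sum of $f$ agrees there with one of the roots. This contradicts Theorem~\ref{thm:boundary}~(3).

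Consequently $f$ converges on $D$. The group $\Gamma$ permutes the roots of $Q$ in $\calO(D)$, so the stabilizer of $f$ has index at most $d$.
\end{proof}

\begin{remark}
The two restrictions in Theorem~\ref{thm:main} are necessary.

(i) Let $\dim F=0$, which corresponds to $l=g$. For neat $\Gamma$ there is a modular form $h$ of even weight that vanishes to first order at a point of $D$ and has non-zero constant term at $F$. The binomial series for $\sqrt h$ is a formal Fourier-Jacobi series and a root of $X^2-h$. It cannot converge on $D$.

(ii) Let $g=2$, and let $h$ be the Siegel modular form of weight $24$ whose divisor is the Humbert surface of discriminant $5$, see \cite{vdG}. Abelian surfaces with multiplication by $\Q(\sqrt5)$ have no degenerations of toric rank one. Hence the zeroth Fourier-Jacobi coefficient of $h$ has no zero on $\H$, and the series $\sqrt h$ has holomorphic coefficients on $\H\times\C$. It does not converge on $\H_2$. So the condition at the cusps cannot be omitted.
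\end{remark}

It is asked in \cite{BR2} whether normality can be dropped from the continuation lemma \cite[Lemma~1.1]{BR2}. In general it cannot. The irreducible polynomial $X^3+aX+b$ over $\calO(\C^2)$ has irreducible discriminant divisor, and its simple root is holomorphic near the point $(a,b)=(-3,2)$ of that divisor. For Siegel modular varieties, where the question arose, the answer is positive. In the next statement $\Phi$ refers to cogenus~$1$. By reduction theory, the inverse image in $\H_g$ of any neighborhood of the boundary contains $V_c$ for large $c$.

\begin{corollary}
Let $g\ge2$, and let $Q=\sum a_iX^i$ be monic of degree $d$ with $a_i\in\rM^{(g)}_{(d-i)k}$. Every holomorphic root $f$ of $Q$ on $V_c=\{\tau\in\H_g:\Phi(\tau)>c\}$ extends holomorphically to $\H_g$.
\end{corollary}

\begin{proof}
The Jacobi group preserves the connected set $V_c$ and permutes the roots of $Q$ on it. So $f$ is fixed by a Jacobi subgroup. As $Q$ is monic, all roots are bounded on the part of $V_c$ where $\Im\tau\ge\delta1_g$, for any $\delta>0$. Apply this to $f|_k\gamma$ for $\gamma\in\Sp_{2g-2}(\Z)$. We find that only indices $m\ge0$ occur in the Fourier expansion of $f$ in $\tau_2$, and, for $g=2$, that the coefficients satisfy the condition at the cusps. Now use Theorem~\ref{thm:siegel}.
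\end{proof}

The same method shows how little symmetry is needed when no equation is given. Let $F_1,\dots,F_p$ be rational boundary components whose closures contain a common rational boundary component $F_0$. We mark the objects attached to $F_j$ with a subscript $j$. Then $U_j\subset U_0\subset J_j$. Hence each term of a formal Fourier-Jacobi series $f^{(j)}$ along $F_j$ has a Fourier expansion on $D$ with respect to a lattice in $U_0$. Together these give a formal sum $\sum_Tf^{(j)}_T$ over $T\in U_0^\vee$. We call $f^{(1)},\dots,f^{(p)}$ \emph{compatible} if each $f_T^{(j)}$, as a section of $\calL^k$, is independent of $j$.

\begin{theorem}
\label{thm:compatible}
Assume that $F_1,\dots,F_p$ have positive dimension and that $U_1\cap\dots\cap U_p=0$. Then compatible formal Fourier-Jacobi series of weight $k$ along $F_1,\dots,F_p$ converge on $D$ to one modular form for a subgroup of finite index in $\Gamma$.
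\end{theorem}

This follows from Proposition~\ref{prop:descent} and Lemma~\ref{lem:index}. For Siegel modular forms it has the following consequence.

\begin{corollary}
\label{cor:one}
Let $f$ be a formal Fourier-Jacobi series of genus $g$ and cogenus $l<g$, of any level, with Fourier coefficients $c(T)$. Let $I\subset\Q^g$ be the span of the last $l$ basis vectors, and let $u\in\GL_g(\Q)$ leave no non-zero subspace of $I$ invariant. Suppose that there are $a\in\Q_{>0}$ and $\chi\in\C^\times$ such that $c(a\,\rT uTu)=\chi\,c(T)$ for all $T$. Then $f$ is a Siegel modular form for a congruence subgroup.
\end{corollary}

\begin{proof}
The map $\gamma\colon\tau\mapsto a\,u\tau\,\rT u$ comes from a rational symplectic similitude and fixes the standard zero-dimensional cusp. So $\chi^jf\circ\gamma^j$ is a formal Fourier-Jacobi series along $\gamma^{-j}F$, and it has the same Fourier coefficients as $f$. The center attached to $\gamma^{-j}F$ consists of the symmetric matrices with columns in $u^{-j}I_\R$. The intersection of the $u^{-j}I$ for $0\le j\le l$ is $u$-invariant, hence zero. Thus Theorem~\ref{thm:compatible} applies.
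\end{proof}

The convergence theorem of \cite{AIP} concerns the case where $g=2$, the Jacobi forms have level one, and $\gamma$ is a Fricke involution. For the tube domains in \cite{Po}, Theorem~\ref{thm:compatible} applies to $F$ and one of its translates under the Siegel Levi subgroup. In scalar weights it therefore gives convergence at arbitrary level from the expansion at a single cusp, a situation left open in \cite[Remark~1.5]{Po}.

\section{Rigidity of invariant plurisubharmonic functions}

In this section and the next we assume $\dim F>0$, and we fix a weight $k$ and a Jacobi subgroup $\Gamma_J$. The holomorphic maps $t\mapsto(w,y,t)$ foliate $D(F)$. The leaves with rational $w$ correspond to the torsion points used in \cite{AIP,BR2,Ra}. We will instead average over all leaves. Plurisubharmonic functions are allowed to be identically $-\infty$. Recall that two of them coincide if they agree almost everywhere.

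We begin with a form of the pseudoconcavity of modular varieties, a principle due to Andreotti and Grauert \cite{AG}. Realize $F$ as a bounded domain and fix a closed ball $B\subset F$.

\begin{lemma}
\label{lem:max}
Let $\psi$ be a plurisubharmonic function on $F$ such that $\varphi=\psi-k\log E$ is $\Gamma_L$-invariant. If $Y$ is a non-compact curve, assume that $\varphi$ is bounded above. Then $\sup_F\varphi\le\sup_B\varphi+c$ with a constant $c$ independent of $\psi$. If $k=0$, then $\psi$ is constant.

In particular, a $\Gamma_J$-invariant function $f_m$ of weight $k$ and index $m$ has finite norm unless $Y$ is a non-compact curve, and all Jacobi forms of weight $k$ satisfy
\begin{equation}
\label{eq:norm}
\|f_m\|\ll\sup_{w\in W,\;t\in B}|f_m(w,0,t)|
\end{equation}
with an implied constant independent of $m$ and $f_m$.
\end{lemma}

\begin{proof}
Near any point of $Y^*$, the function $\varphi$ differs by a bounded function from one of the plurisubharmonic functions $\psi-\frac k\ell\log|E_\nu|$ on $Y$. A proper rational boundary component of $F$ is proper in each of the factors of $F$ that correspond to the simple factors of $G(\R)$. Among irreducible domains only the disc has boundary components of codimension one. Hence $Y^*\setminus Y$ has codimension at least $2$ unless $Y$ is a non-compact curve. On a normal complex space, plurisubharmonic functions extend across analytic sets of codimension at least $2$, see \cite{GR}. So $\varphi$ is bounded above in all cases.

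Let $\tilde Y\to Y^*$ be a projective resolution that is an isomorphism over $Y$. The form $dd^c\log E$ is a multiple of the pullback of the Fubini-Study form, so it is smooth on $\tilde Y$. Therefore $\varphi$ extends to $\tilde Y$ and satisfies $dd^c\varphi\ge-\omega$ for a K\"ahler form $\omega$ independent of $\psi$. The functions with this property and supremum $0$ form a bounded set in $L^1(\tilde Y)$, see \cite{GZ}. Integrating over the image of $B$ gives the inequality. If $k=0$, then $\varphi$ is plurisubharmonic on the compact connected manifold $\tilde Y$, hence constant.

For the last assertions take $\psi(t)=\log\sup_w|f_m(w,0,t)|$. This function is plurisubharmonic since $\Gamma_W\backslash W$ is compact.
\end{proof}

\begin{lemma}
\label{lem:ergodic}
The action of $\Gamma_L$ on $\Gamma_W\backslash W$ by conjugation is ergodic.
\end{lemma}

\begin{proof}
By a theorem of Bekka and Guivarc'h \cite{BG}, a group of automorphisms of a compact nilmanifold is ergodic if it is ergodic on the maximal torus factor, here $\Gamma_W[W,W]\backslash W$. It thus suffices to show that no non-trivial character of this torus has a finite orbit. Such a character would give a non-zero rational linear form $\lambda$ on $\frw=\operatorname{Lie}W$ that vanishes on $[\frw,\frw]$. By Borel's density theorem $\lambda$ would be fixed by the non-compact simple factors of $L$. Since $G$ is a restriction of scalars of an absolutely almost simple group, $\lambda$ is non-zero on the part of $\frw$ in each simple factor of $G(\R)$.

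Choose a factor in which $F$ has positive dimension. Its restricted root system has type $C_r$ or $BC_r$, with long roots $\pm2\eps_1,\dots,\pm2\eps_r$. For some $1\le b<r$ the roots in $\frw$ are $\eps_a+\eps_{a'}$, $\eps_a\pm\eps_c$, and possibly $\eps_a$, where $a,a'\le b<c$. The root spaces of the roots that involve only the $\eps_c$ lie in a non-compact simple factor of $L$. Write the roots in $\frw$ as sums $\alpha+\beta$ by
\[
\eps_a+\eps_{a'}=(\eps_a-\eps_r)+(\eps_{a'}+\eps_r),\quad
\eps_a\pm\eps_c=\pm2\eps_c+(\eps_a\mp\eps_c),\quad
\eps_a=(\eps_a-\eps_r)+\eps_r .
\]
In each case $\langle\alpha,\alpha+\beta\rangle>0$, so $\frg_{\alpha+\beta}=[\frg_\alpha,\frg_\beta]$ by the representation theory of $\mathfrak{sl}_2$. One of $\frg_\alpha,\frg_\beta$ lies in $\frw$, and the other lies in $\frw$ or in that factor of $L$. Hence $\lambda$ vanishes on all these root spaces, a contradiction.
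\end{proof}

\begin{proposition}
\label{prop:rigid}
Let $\Omega\subset U$ be open, and let $v$ be a $\Gamma_J$-invariant plurisubharmonic function on $\Phi^{-1}(\Omega)$ which is bounded above on each fiber of $\Phi$. Then $v$ is constant on each fiber.
\end{proposition}

\begin{proof}
Fix $y\in\Omega$ and put $p_w(t)=\exp v(w,y,t)$. These are uniformly bounded plurisubharmonic functions on $F$. With the invariant probability measure $dw$ on $\Gamma_W\backslash W$, the integral
\[
I(t)=\int_{\Gamma_W\backslash W}p_w(t)^2\,dw
\]
is bounded and plurisubharmonic. It is $\Gamma_L$-invariant, because conjugation preserves $dw$. By Lemma~\ref{lem:max} it is constant.

Let $A$ denote the mean value over a closed ball in $F$ with center $t$. The sub-mean value property and the Cauchy-Schwarz inequality give
\[
I(t)\le\int(Ap_w)^2\,dw\le\int A(p_w^2)\,dw=AI=I(t).
\]
So $(Ap_w)^2=A(p_w^2)$ for almost all $w$, which forces $p_w$ to be constant almost everywhere on the ball. Cover the connected domain $F$ by the interiors of countably many balls. It follows that for almost all $w$ the function $p_w$ is a constant $p(w)$. The function $p$ on $\Gamma_W\backslash W$ is measurable and $\Gamma_L$-invariant. By Lemma~\ref{lem:ergodic} it is constant almost everywhere.

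Thus $v$ is constant almost everywhere on each fiber of $\Phi$. For $\gamma\in J$ the plurisubharmonic functions $v\circ\gamma$ and $v$ agree almost everywhere by Fubini's theorem, hence everywhere. Since $J$ is transitive on the fibers, the assertion follows.
\end{proof}

The definition of the norm gives
\begin{equation}
\label{eq:upper}
|f_m(w,y,t)|\le\|f_m\|\,E(t)^k\,e^{-2\pi m(y)}.
\end{equation}
We now show that this is almost attained on every open set.

\begin{corollary}
\label{cor:lower}
Let $O\subset D(F)$ be open, $z\in O$, and $\eps>0$. There is an $n_0$ such that every Jacobi form $f_m$ of weight $k$ for $\Gamma_J$ with $|m|\ge n_0$ satisfies
\[
\sup_O|f_m|\ge\|f_m\|\,e^{-2\pi m(\Phi(z))-\eps|m|}.
\]
\end{corollary}

\begin{proof}
Otherwise there are Jacobi forms $f_{m_\nu}$ of norm $1$ with $|m_\nu|\to\infty$ that violate the inequality. We may assume that $m_\nu/|m_\nu|$ tends to a limit $\mu$. By \eqref{eq:upper} the plurisubharmonic functions $v_\nu=|m_\nu|^{-1}\log|f_{m_\nu}|$ are locally uniformly bounded above. By \eqref{eq:norm} there is a compact set $K\subset\Phi^{-1}(0)$ with $\liminf_\nu\sup_Kv_\nu\ge0$. The compactness theorem for subharmonic functions \cite[Theorems~3.2.12 and~3.2.13]{Ho} shows that a subsequence converges in $L^1_{\mathrm{loc}}$ to a plurisubharmonic function $v$, and that $\sup_Kv\ge0$.

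The factors of automorphy do not depend on $\nu$ and disappear in the limit. Hence $v$ is $\Gamma_J$-invariant. Moreover $v\le-2\pi\mu\circ\Phi$ by \eqref{eq:upper}, and $v(z'+iy)=v(z')-2\pi\mu(y)$ for all $z'\in D(F)$ and $y\in U$. Proposition~\ref{prop:rigid} and $\sup_Kv\ge0$ now imply $v=-2\pi\mu\circ\Phi$. But our assumption gives $v\le-2\pi\mu(\Phi(z))-\eps$ on $O$, which fails at $z$.
\end{proof}

\section{The domain of convergence}
\label{sec:domain}

For the natural boundary we apply Proposition~\ref{prop:rigid} to the radius of convergence of a Taylor series. The connection between this radius and plurisubharmonic functions goes back to Hartogs.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
If $y\in\Omega$, then $y-\eps\xi\in S$ for some $\eps>0$, and (1) follows from \eqref{eq:upper}.

Suppose that the $f_m$ are uniformly bounded on an open set $O$, and let $z\in O$. Choose $\eps>0$ with $z-2i\eps\xi\in O$. Corollary~\ref{cor:lower}, applied at this point with $2\pi\eps$ in place of $\eps$, shows that $\Phi(z)-\eps\xi\in S$. Hence $\Phi(z)\in\Omega$, which proves (2).

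For (3), we also write $f$ for the sum of the series, and we expand
\[
f(z+\zeta\xi)=\sum_{n\ge0}b_n(z)\,\zeta^n,\qquad z\in\Phi^{-1}(\Omega).
\]
The group $J$ commutes with $U_\C$, and its factors of automorphy depend only on $t$. So the $b_n$ are invariant in weight $k$ under $\Gamma_J$. By Cauchy's estimates the functions $\frac1n\log|b_n|$ are locally uniformly bounded above. The upper semi-continuous regularization $v$ of their limit superior is therefore plurisubharmonic, and it is $\Gamma_J$-invariant. If $\Omega$ contains $y+\sigma\xi$ for all $|\sigma|\le\delta$, then Cauchy's estimates also give $v\le-\log\delta$ on $\Phi^{-1}(y)$. By Proposition~\ref{prop:rigid}, the function $v$ is constant on the fibers of $\Phi$.

Now let $y_0=\Phi(z_0)\in\partial\Omega$, and suppose that $f$ extends holomorphically to a neighborhood $O$ of $z_0$. For $\eps>0$ the point $y_1=y_0+\eps\xi$ lies in $\Omega$. Put $z_1=z_0+i\eps\xi$, and take $\eps$ so small that $z_1+\zeta\xi\in O$ for $|\zeta|\le3\eps$. Then $v\le-\log3\eps$ at $z_1$, and hence on all of $\Phi^{-1}(y_1)$. By Hartogs' lemma and the compactness of $\Gamma_W\backslash W$ there is a constant $c$ with
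\[
|b_n(w,y_1,t)|\le c\,(2\eps)^{-n}\qquad\text{for all } n\ge0,\ w\in W,\ t\in B.
\]
The Fourier coefficient of index $m$ of $b_n$ along $U$ is $(2\pi i|m|)^nf_m/n!$, and it satisfies the same bound. Multiplying by $(3\eps/2)^n$ and summing over $n$, we obtain
\[
e^{3\pi\eps|m|}\,|f_m(w,y_1,t)|\le4c .
\]
By \eqref{eq:norm} this means that $y_1-\frac32\eps\xi=y_0-\frac12\eps\xi$ lies in $S$. Then $y_0\in\Omega$, a contradiction.
\end{proof}

It remains to see that an algebraic series converges somewhere. This is a standard use of the implicit function theorem, compare \cite[Lemma~4.3]{BR1}.

\begin{proposition}
\label{prop:local}
Let $f$ be a formal Fourier-Jacobi series, and let $P$ be a polynomial over the ring generated by the modular forms with $P(f)=0$ and $P'(f)\neq0$. Then $\Omega$ is not empty.
\end{proposition}

\begin{proof}
Choose $\xi$ such that $|m|\in\Z$ for all indices occurring in $f$ and in the coefficients of $P$. We view these series as elements of $\calO(D(F))[[q]]$ by multiplying the term of index $m$ with $q^{|m|}$. A coefficient $a$ of $P$ then becomes the function $a(z+\zeta\xi)$ with $q=e(\zeta)$, which is holomorphic for $z\in D$ and $|q|<1$. Write $f=\sum f_{[n]}q^n$, and let $\delta q^\nu$ be the leading term of $P'(f)$.

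The function $\delta$ is a finite non-zero sum of functions of distinct indices. Translating a general point by $iy$, with $y$ large on a general ray in $C$, we find a point $z_1\in D$ at which one summand is larger in absolute value than all the others together. Then $\delta$ has no zero on $z_1+U$.

Put $p=\sum_{n\le\nu}f_{[n]}q^n$ and $f=p+q^\nu h$, so that $q$ divides $h$. We have $P'(p)\equiv\delta q^\nu$ modulo $q^{\nu+1}$. Taylor's formula and $P(f)=0$ give $P(p)\equiv0$ modulo $q^{2\nu+1}$. Hence
\[
\Psi(z,q,X)=q^{-2\nu}P(p+q^\nu X)
\]
is holomorphic for $z\in D$ and $|q|<1$, and $\Psi(z,0,X)=\delta(z)X+O(X^2)$. Near a point where $\delta\neq0$, the equation $\Psi=0$ has a unique formal solution divisible by $q$, and by the implicit function theorem it converges. This solution is $h$.

Since the $f_{[n]}$ are periodic under a fixed lattice in $U$, compactness gives a neighborhood $O$ of $z_1$ and a constant $c$ with $|f_{[n]}|\le c^{n+1}$ on $O+U$. Taking Fourier coefficients along $U$, we get $|f_m|\le c^{|m|+1}$ on $O$. So the $f_m$ are uniformly bounded on $O+i\sigma\xi$ for large $\sigma$, and Theorem~\ref{thm:boundary}~(2) concludes the proof.
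\end{proof}

\section{Convergence of compatible series}

We keep the hypotheses of Theorem~\ref{thm:compatible}. The descent to smaller indices below follows the pattern of \cite{Po}, with Corollary~\ref{cor:lower} in place of Pollack's quantitative Sturm bound.

The space $U_0$ is a Euclidean Jordan algebra with unit $\mathbf 1$ and cone of squares $\overline C_0$. Each $U_j$ is the Peirce $1$-space of an idempotent $c_j$, and $\overline C_j=\overline C_0\cap U_j$; see \cite[Chapters~II and~III]{AMRT} and \cite{FK}. We identify $U_j$ with its dual by the trace form. The indices of $f^{(j)}$ then lie in $\overline C_j$, and we take $|m|=\langle m,c_j\rangle=\langle m,\mathbf 1\rangle$. For $x\in\overline C_0$ we have $\langle x,c_j\rangle\le\langle x,\mathbf 1\rangle$, with equality only if $x\in U_j$. Since $\bigcap U_j=0$, compactness gives a constant $0<\kappa<\frac14$ such that
\begin{equation}
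\label{eq:gap}
\min_{1\le j\le p}\langle x,c_j\rangle\le(1-4\kappa)\langle x,\mathbf 1\rangle\qquad\text{for all }x\in\overline C_0 .
\end{equation}
We also need that
\begin{equation}
\label{eq:schur}
\Phi_0(z)-\Phi_j(z)\in\overline C_0\qquad\text{for }z\in D.
\end{equation}
Indeed, if $y\in\Phi_j(z)-C_j$, then $z-iy\in D$, so $\Phi_0(z)-y\in C_0$. Now let $y$ tend to $\Phi_j(z)$.

\begin{proposition}
\label{prop:descent}
For every $\eps>0$ we have $\|f^{(j)}_m\|\ll e^{\eps|m|}$. Consequently, the series $f^{(j)}$ converge on $D$, and they have the same sum.
\end{proposition}

\begin{proof}
Let $A(n)$ be the maximum of $\|f_m^{(j)}\|$ over all $j$ and all $|m|\le n$. We trivialize $\calL$ by the frame attached to $F_0$, which is invariant under every $U_{j,\C}$. On compact subsets of $D$ it is comparable to the other frames. Fix $\eta>0$, a point $z_0$ with $\Phi_0(z_0)=\kappa\eta\mathbf 1$, and a relatively compact neighborhood $O\subset D$ of $z_0$. Implied constants may depend on these data, but not on the indices.

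Given $j$ and an index $m$ of $f^{(j)}$, use \eqref{eq:gap} to choose $j'$ with $\langle m,c_{j'}\rangle\le(1-4\kappa)|m|$. By \eqref{eq:schur},
\[
\big\langle m,\Phi_j(z_0+i\eta c_{j'})\big\rangle\le\big\langle m,\kappa\eta\mathbf 1+\eta c_{j'}\big\rangle\le(1-3\kappa)\eta|m| .
\]
Hence Corollary~\ref{cor:lower} gives, for large $|m|$,
\begin{equation}
\label{eq:low}
\sup_{z\in O}\big|f^{(j)}_m(z+i\eta c_{j'})\big|\gg\|f^{(j)}_m\|\,e^{-2\pi\eta(1-2\kappa)|m|}.
\end{equation}

Let $f^{(j)}_m=\sum_{m'}h_{m,m'}$ be the Fourier expansion along $U_{j'}$. By compatibility, $h_{m,m'}$ is also the Fourier coefficient of index $m$ of $f^{(j')}_{m'}$ along $U_j$. So only indices $m'$ of $f^{(j')}$ occur, and \eqref{eq:upper} implies
\[
\sup_O|h_{m,m'}|\ll\min\big(\|f^{(j)}_m\|,\|f^{(j')}_{m'}\|\big).
\]
Now $f^{(j)}_m(z+i\eta c_{j'})=\sum_{m'}e^{-2\pi\eta|m'|}h_{m,m'}(z)$. We split this sum at $|m'|=(1-\kappa)|m|$. The left-hand side of \eqref{eq:low} is then
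\[
\ll|m|^{\dim U_0}\Big(A\big((1-\kappa)|m|\big)+\|f_m^{(j)}\|\,e^{-2\pi\eta(1-\kappa)|m|}\Big).
\]
For large $|m|$ the second summand is negligible compared with the right-hand side of \eqref{eq:low}. Thus there is an $n_0$ such that
\[
\|f^{(j)}_m\|\le e^{2\pi\eta|m|}\,A\big((1-\kappa)|m|\big)\qquad\text{for all $j$ and }|m|\ge n_0 .
\]
Induction gives $A(n)\le A(n_0)\,e^{2\pi\eta n/\kappa}$. Since $\eta$ is arbitrary and $\kappa$ does not depend on it, the bound follows. By \eqref{eq:upper} the series converge locally uniformly on $D$. Their sums agree because they have the same Fourier expansion along $U_0$.
\end{proof}

The common sum is invariant under the Jacobi subgroups of all the $f^{(j)}$. The following lemma therefore completes the proof of Theorem~\ref{thm:compatible}.

\begin{lemma}
\label{lem:index}
A subgroup $\Gamma'\subset\Gamma$ that contains a Jacobi subgroup for each of $F_1,\dots,F_p$ has finite index in $\Gamma$.
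\end{lemma}

\begin{proof}
We use the theorem of Benoist and Miquel \cite{BM}, which builds on work of Raghunathan, Venkataramana, and Oh. It states that a discrete Zariski dense subgroup of a semisimple real algebraic group of real rank at least $2$ is a lattice, provided that it contains a lattice of the unipotent radical of a proper parabolic subgroup which meets every proper normal subgroup trivially. The rank condition holds because $\dim F_1>0$. The lattice $\Gamma'\cap W_1$ has the required property because $G$ is almost $\Q$-simple. So it suffices to show that $\Gamma'$ is Zariski dense.

Let $H$ be the identity component of its Zariski closure. It is defined over $\Q$ and contains each $W_j$. By Borel's density theorem it contains the non-compact simple factors of each $L_j$. If $H$ is reductive, then by Mostow's theorem it is stable under a Cartan involution of $G(\R)$. It then contains $W_1$ and an opposite unipotent radical. These meet every simple factor and generate $G(\R)$, so $H=G$.

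If $H$ is not reductive, it lies in a proper parabolic $\Q$-subgroup \cite{BT}. So it stabilizes a proper rational boundary component $F'$, with center $U'\neq0$. Fix $j$, and choose a maximal $\R$-split torus that stabilizes both $F_j$ and $F'$. In a simple factor of $G(\R)$ of rank $r$, the two stabilizers are given by the conditions $\alpha(x)\ge0$ and $\alpha(x')\ge0$ on the roots, for vectors $x,x'\in\{0,\pm1\}^r$. We may assume $x\in\{0,1\}^r$. The centers are given by $\alpha(x)=2$ and $\alpha(x')=2$. The Lie algebra of $H$ contains $\frg_{2\eps_a}$ if $x_a=1$, and it contains $\frg_{\pm2\eps_a}$ if $x_a=0$. Hence $x'_a\ge0$ in the first case and $x'_a=0$ in the second. So $\alpha(x')=2$ implies $\alpha(x)=2$, which means that $U'\subset U_j$. As this holds for every $j$, it contradicts $\bigcap U_j=0$.
\end{proof}

\end{document}
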